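\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\proofname}{\normalfont\bfseries Proof}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\def\C{\mathbb C}
\newcommand{\dbar}{\overline\partial}
\newcommand{\Sum}{\operatorname{sum}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1:}\ }

\begin{document}

\begin{center}
{\LARGE\bf Meromorphic sections of Lagrangian\\[2mm]
fibrations via Abel's formula}
\end{center}
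\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.} Let $\pi:M\to\C P^n$ be a Lagrangian fibration on a
compact hyperk\"ahler manifold, with primitive fiber class. A theorem of
Bogomolov, Kamenova and Verbitsky states that $\pi$ acquires a meromorphic
section after a degenerate twistor deformation, provided that its fibers
are reduced in codimension 1. We give a short proof, which needs no
assumption on the multiplicities of the fibers. The section is the
fiberwise sum of a topological cycle of degree 1, translated by a solution
of one $\dbar$-equation on $\C P^n$. The proof also determines which
members of the degenerate twistor family have a meromorphic section.
\end{quote}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

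\subsection{Sections in the degenerate twistor family}

Throughout the paper, $(M,I,\Omega)$ is a connected compact K\"ahler
manifold of complex dimension $2n$ with a holomorphic symplectic form, and
$\pi:M\to X=\C P^n$ is a {\bf Lagrangian fibration}: a surjective
holomorphic map whose fibers $F_x$ are connected\footnote{Connectedness
also follows from the primitivity assumed below. The preimage of the set
of regular values is connected, so all components of a smooth fiber are
homologous.} and Lagrangian, in particular of pure dimension $n$. We write
$[F]\in H_{2n}(M,\Z)$ for the class of a smooth fiber.

Let $\omega$ be the Fubini--Study form with $\int_X\omega^n=1$; it
identifies $H^2(X,\C)$ with $\C$. For every $t\in\C$ the form
\[
\Omega_t:=\Omega+t\,\pi^*\omega
\]
is holomorphically symplectic for a unique complex structure $I_t$ on $M$,
whose bundle of $(0,1)$-vectors is $\ker\Omega_t$. The map $\pi$ remains
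holomorphic, and the complex structure of its fibers does not change
(\cite{V}, \cite[Theorem 3.3]{BDV}). The family $(M,I_t)$ is the
{\bf degenerate twistor deformation}. A {\bf meromorphic section} of
$\pi:(M,I_t)\to X$ is an irreducible closed subvariety $S\subset(M,I_t)$
which projects to $X$ bimeromorphically. We prove the following.

\begin{theorem}\label{main}
Let $\pi:M\to X=\C P^n$ be a Lagrangian fibration such that $[F]$ is
primitive. Then there exists $t\in H^2(X,\C)$ such that
$\pi:(M,I_t)\to X$ has a meromorphic section.
\end{theorem}

\begin{proof} Theorem \ref{precise}, which also computes $t$. \end{proof}

This statement is due to Bogomolov, Kamenova and Verbitsky
\cite[Theorem 1.1]{BKV}. They assume in addition that $M$ has maximal
holonomy and that the fibers are reduced in codimension 1. Neither
assumption is used here.

\subsection{Smooth sections and Shafarevich--Tate twists}

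Bogomolov, D\'eev and Verbitsky \cite{BDV} showed that a $C^\infty$
section of $\pi$ becomes holomorphic after a degenerate twistor
deformation. The argument of \cite{BKV} builds a $C^\infty$ section over a
general line, makes it holomorphic near this line, and extends it to $X$.
Not every section over a line can be extended (\cite{KS}), so its homology
class has to be controlled. This route uses Thom's realization of homology
classes by submanifolds, N\'eron models, the Hwang--Oguiso classification
of singular fibers, Deligne's invariant cycle theorem, an extension
theorem for maps defined near a rational curve, and the K\"ahlerness of
$(M,I_t)$. None of these appears below.

Another approach is to reglue $M$ by fiberwise translations; the result is
called a Shafarevich--Tate twist. Abasheva and Rogov \cite{AR} identified
the degenerate twistor deformations with the twists in the identity
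component of the Shafarevich--Tate group. They obtained a deformation with
a section when the fibers are reduced and irreducible and an obstruction
group vanishes. Koll\'ar \cite{K} constructed a twist with a rational
section for a large class of abelian fibrations, starting from a
cohomology class of degree 1 on the fibers. He sums local multisections,
and compares the resulting local sections by means of N\'eron models.
Whether his twist is a deformation of the original fibration is left as a
question in \cite{K}.

We borrow from all of these papers. The fiberwise sum of a topological
cycle $Z$, and the current $\pi_*(\Omega\wedge[Z])$ with its Hodge type,
come from \cite{BKV}. The use of holomorphic discs transversal to the
components of a fiber is Koll\'ar's idea (\cite{K}; see also
\cite[Subsection 4.4]{BKV}). The flows of Lemma \ref{flow} are those of
\cite{SV,AR}. Our contribution is to connect these constructions by Lemma
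\ref{abel}, a form of the classical Abel--Jacobi computation. It produces
the section over the whole base at once, with no study of the geometry of
singular fibers. All the borrowed statements are proved below.

\subsection{Scheme of the proof}

A smooth fiber $F_x$ is a torus on which $T^*_xX$ acts by translations.
Let $Z$ be a topological $2n$-cycle with $[Z]\cdot[F]=1$. Adding up the
points of $Z\cap F_x$ with their signs, we get a section $s_Z$ over a
dense open subset of $X$. For any chain $\Gamma$, put
$R(\Gamma):=\pi_*(\Omega\wedge[\Gamma])$. Since $H^{1,1}(X)$ is spanned by
$\omega$, there are a number $t$ and a $(1,0)$-current $\beta$ with
\[
\dbar\beta=R(Z)^{1,1}+t\omega .
\]
The required section of $(M,I_t)$ is
\[
\sigma=s_Z-\beta .
\]
Indeed, Abel's formula $s_{Z+\partial\Gamma}=s_Z+R(\Gamma)$ shows that
$\sigma$ does not change when $(Z,\beta)$ is replaced by
$(Z+\partial\Gamma,\beta+R(\Gamma))$. After such a replacement, $Z$ is
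complex analytic near any given fiber, smooth or singular. Near this
fiber, $s_Z$ is meromorphic for $I$, and $\dbar\beta=t\omega$. The last
equation says that translation by $-\beta$ carries $I$ to $I_t$. Hence
$\sigma$ is meromorphic for $I_t$.

\subsection{The meaning of primitivity}

We call $[F]$ {\bf primitive} if it is not divisible in the lattice
$H_{2n}(M,\Z)/\text{torsion}$. By Poincar\'e duality, this means that
$A\cdot[F]=1$ for some $A\in H_{2n}(M,\Z)$. The word is used in the same
sense in \cite{BKV}; see Step 1 of the proof of Theorem 4.1 there. No
weaker hypothesis would suffice, because the class of a meromorphic
section is such an $A$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on fiberwise translations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $X_0\subset X$ be the Zariski open set of regular values of $\pi$.
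Write $M_U:=\pi^{-1}(U)$ and $T_x^*X:=\Lambda^{1,0}_xX$. Complex analytic
notions on $M$ refer to $I$, unless $I_t$ is mentioned.

\subsection{Translations and degenerate twistor deformations}

For $\xi\in T^*_xX$, the equation
\begin{equation}\label{field}
i_{v_\xi}\Omega=\pi^*\xi
\end{equation}
defines a unique real tangent vector $v_\xi$ to $M$ at each point of
$F_x$. We recall the Arnold--Liouville theorem. For $x\in X_0$, the fields
$v_\xi$ are tangent to $F_x$, commute, and trivialize its tangent bundle.
Their time 1 flows $p\mapsto p+\xi$ make $F_x$ a torsor over a compact
torus $J_x=T^*_xX/\Lambda_x$, and this structure depends holomorphically
on $x\in X_0$.

\begin{lemma}\label{flow}
Let $\xi$ be a smooth $(1,0)$-form on an open set $U\subset X$, with
$\dbar\xi=t\omega$. Then the translation $p\mapsto p+\xi(\pi(p))$ of the
smooth fibers extends to a biholomorphism $T_\xi:(M_U,I_t)\to(M_U,I)$
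over $U$.
\end{lemma}

\begin{proof}
The vector field $v_\xi$ is smooth on all of $M_U$. It is annihilated by
$d\pi$ over $X_0$, hence everywhere. Its flow $\varphi_r$ therefore
preserves the fibers, and is complete because they are compact. Put
$T_\xi:=\varphi_1$. Cartan's formula gives
$\frac d{dr}\varphi_r^*\Omega=\varphi_r^*\pi^*d\xi=\pi^*d\xi$, so that
\[
T_\xi^*(\Omega-\pi^*\partial\xi)=\Omega+\pi^*\dbar\xi=\Omega_t .
\]
The form $\Omega-\pi^*\partial\xi$ has type $(2,0)$ for $I$. Thus the
differential of $T_\xi^{-1}$ sends the $(0,1)$-vectors of $I$ to
$\ker\Omega_t$, that is, to the $(0,1)$-vectors of $I_t$.
\end{proof}

\subsection{The sum of a holomorphic multisection}

\begin{definition}
Let $z=\sum m_k[p_k]$ be a 0-cycle on a smooth fiber $F_x$, and let
$e\in F_x$. If $z$ has degree 0, its {\bf sum} is
$\Sum(z):=\sum m_k(p_k-e)\in J_x$. If $z$ has degree 1, its sum is
$\Sum(z):=e+\sum m_k(p_k-e)\in F_x$. Neither depends on $e$.
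\end{definition}

\begin{definition}\label{multi}
A {\bf holomorphic multisection} over a ball $U\subset X$ is a finite
combination $W=\sum e_kW_k$, $e_k\in\Z$, of disjoint closed
$n$-dimensional complex submanifolds of $M_U$. Its support
$|W|:=\bigcup W_k$ is proper over $U$. Let $U'\subset U\cap X_0$ consist
of the regular values of $|W|\to U$. Then $U\setminus U'$ is a nowhere
dense analytic subset, and $|W|$ is a finite unramified covering over
$U'$. The {\bf degree} of $W$ is the degree of the 0-cycle $W\cap F_x$,
$x\in U'$. When it equals 1, the formula $s_W(x):=\Sum(W\cap F_x)$ defines
a holomorphic section of $\pi$ over $U'$.
\end{definition}

We need to know that $s_W$ is meromorphic on $U$. This follows from the
next claim, which is evident when $M$ is projective, since the torsor
operation is then algebraic. In the K\"ahler case we use the standard
method of Fujiki and Lieberman \cite{F,L}; see \cite{dCKS} for much more
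on meromorphic group actions on Lagrangian fibrations.

Recall that the non-zero effective analytic $n$-cycles $G$ on a compact
K\"ahler manifold $N$ form a complex space $\mathcal B(N)$, the Barlet
space (\cite{B,L}). The support $|G|$ and the integration current of $G$
vary continuously, and the cycles of volume at most a given constant form
a compact set. The conditions $p\in|G|$ and $|G|\subset f^{-1}(y)$, for a
holomorphic map $f$ on $N$, are analytic in $(p,G)$ and in $(y,G)$
respectively. We shall also use the following observation.
\begin{itemize}
\item[$(*)$] If $E$ is an analytic subset of a complex space $Y$, and $Y'$
is open and closed in $Y\setminus E$, then the closure of $Y'$ is
analytic.
\end{itemize}
Indeed, this closure is a union of irreducible components of $Y$, because
each component remains connected when $E$ is removed.

\begin{claim}\label{law}
There is an analytic subset $Q\subset M\times_XM\times_XM\times_XM$ whose
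part over $X_0$ is $\{(a,b,c,d)\mid a-b=c-d\}$.
\end{claim}

\begin{proof}
For $x\in X_0$, let $\delta_x:F_x\times F_x\to J_x$ be the difference map.
Its fibers are homologous to the diagonal. Conversely, let $G$ be an
effective $n$-cycle in $F_x\times F_x$ homologous to the diagonal, and let
$\kappa,\kappa'$ be K\"ahler forms on $J_x$ and $F_x\times F_x$. Then
$\int_G\delta_x^*\kappa\wedge(\kappa')^{n-1}=0$, so $\delta_x$ is constant
on each component of $G$. Hence $G$ is a sum of fibers of $\delta_x$, and
it is a single fiber by comparison of volumes.

Consider the complex space
\[
\mathcal C:=\{(x,G)\in X\times\mathcal B(M\times M)\ :\
|G|\subset F_x\times F_x\},
\]
and its subset $\mathcal T$ where $x\in X_0$ and $G$ is a fiber of
$\delta_x$. Over $X_0$ the family $F_x\times F_x$ is topologically locally
trivial, and the homology class of $G$ in $F_x\times F_x$ is locally
constant. By the previous paragraph, $\mathcal T$ is open and closed in
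the part of $\mathcal C$ over $X_0$. Its closure $\overline{\mathcal T}$
is analytic by $(*)$. It is compact, since all cycles in $\mathcal T$ are
homologous in $M\times M$ and so have the same volume. Let $Q$ be the set
of $(a,b,c,d)$ such that both $(a,b)$ and $(c,d)$ lie in $|G|$ for some
$(x,G)\in\overline{\mathcal T}$. It is analytic by Remmert's proper
mapping theorem, and has the required form over $X_0$.
\end{proof}

\begin{corollary}\label{mero}
Let $W$ be a holomorphic multisection of degree 1 over $U$. Then the
closure of $s_W(U')$ in $M_U$ is analytic.
\end{corollary}

\begin{proof}
Let $m$ be the degree of the negative part of $W$. Let $Y$ be the space of
tuples $(a_0,\dots,a_m,b_1,\dots,b_m,c_0,\dots,c_m)$ of points in a common
fiber of $M_U\to U$, such that all $a_j,b_j$ lie in $|W|$, and
\[
c_0=a_0,\qquad (a_j,b_j,c_j,c_{j-1})\in Q\quad\text{for } j=1,\dots,m .
\]
It is a complex space, proper over $U$. Let $Y'\subset Y$ consist of the
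tuples over points $x\in U'$ for which $\sum[a_j]-\sum[b_j]=W\cap F_x$ as
0-cycles. Such tuples exist for each $x\in U'$, and satisfy $c_m=s_W(x)$.
Since $|W|$ is a covering over $U'$, the set $Y'$ is open and closed in
the part of $Y$ over $U'$. Its closure is analytic by $(*)$. The image of
this closure under the proper map $c_m:Y\to M_U$ is analytic, and equals
the closure of $s_W(U')$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Topological cycles and currents on the base}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on, a {\bf chain} is a finite smooth singular chain in $M$ with
integer coefficients, and its dimension is the real one. We use two
standard properties of currents (\cite{D}): they compute Dolbeault
cohomology, and a $\dbar$-closed $(1,0)$-current is a holomorphic form.

\subsection{The current associated with a chain}

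\begin{definition}
For a $k$-chain $\Gamma$, define a current $R(\Gamma)$ of degree $2n+2-k$
on $X$ by
\[
\langle R(\Gamma),\tau\rangle:=\int_\Gamma\Omega\wedge\pi^*\tau .
\]
As usual, a form $\xi$ is identified with the current
$\tau\mapsto\int_X\xi\wedge\tau$.
\end{definition}

\begin{claim}\label{type}
(i) For a $(2n+1)$-chain $\Gamma$, the current $R(\Gamma)$ has type
$(1,0)$, and $\dbar R(\Gamma)=R(\partial\Gamma)^{1,1}$.

(ii) For a $2n$-cycle $Z$, we have $\dbar\big(R(Z)^{1,1}\big)=0$.
\end{claim}

\begin{proof}
Since $\Omega$ vanishes on the fibers, we have
$\Omega\wedge\pi^*(dz_1\wedge\dots\wedge dz_n)=0$ for any local
coordinates $z_i$ on $X$: this holds over $X_0$, and then everywhere by
continuity. So the current of any chain vanishes on the forms of type
$(n,q)$. In particular, $R(\Gamma)^{0,1}=0$ and $R(Z)^{0,2}=0$. Since
$\Omega$ is closed, Stokes' formula gives $dR(\Gamma)=R(\partial\Gamma)$
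and $dR(Z)=0$. Take the $(1,1)$-part of the first equation and the
$(1,2)$-part of the second.
\end{proof}

\subsection{Abel's formula}

\begin{definition}
A point $x\in X_0$ is {\bf regular} for a chain if, for each simplex
$c:\Delta\to M$ of this chain, $x$ is a regular value of $\pi\circ c$ and
of its restrictions to all faces of $\Delta$. By Sard's theorem and
compactness, the regular points form a dense open set. If $x$ is regular
for a $2n$-chain $Z$, we denote by $Z\cap F_x$ the 0-cycle of intersection
points, counted with the coefficients of the simplices and the local
degrees of the maps $\pi\circ c$. For a cycle $Z$ its degree is
$[Z]\cdot[F]$. When this number is 1, we put $s_Z(x):=\Sum(Z\cap F_x)$.
\end{definition}

The following lemma is the key point of the proof.

\begin{lemma}\label{abel}
Let $Z$ be a $2n$-cycle with $[Z]\cdot[F]=1$, and $\Gamma$ a
$(2n+1)$-chain. On the set of points regular for $Z$ and $\Gamma$, the
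current $R(\Gamma)$ is a smooth $(1,0)$-form, and
\[
s_{Z+\partial\Gamma}=s_Z+R(\Gamma).
\]
\end{lemma}

\begin{proof}
It suffices to show that, on a small ball $B$ of points regular for
$\Gamma$, the current $R(\Gamma)$ is smooth and
\begin{equation}\label{aj}
R(\Gamma)(x)\bmod\Lambda_x=\Sum(\partial\Gamma\cap F_x).
\end{equation}
Both sides are additive, so let $\Gamma$ be a single simplex
$c:\Delta\to M$. The preimage of $B$ in $\Delta$ misses the faces of
dimension less than $2n$. It is a manifold with boundary, proper over $B$,
and both it and its boundary map to $B$ submersively. By Ehresmann's
theorem, it is isomorphic over $B$ to $\gamma\times B$, where $\gamma$ is
a finite disjoint union of segments and circles. Orient $\gamma$ so that
$\gamma\times B$ has the orientation of $\Delta$. Then
$\partial\Gamma\cap F_x=c(\partial\gamma\times\{x\})$.

Let $r$ be a positively oriented parameter on $\gamma$. The velocity
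$\frac{\partial c}{\partial r}(r,x)$ is tangent to $F_x$. Hence it equals
$v_{\xi(r,x)}$ for a unique $\xi(r,x)\in T^*_xX$, depending smoothly on
$(r,x)$. By \eqref{field},
\[
c^*\Omega=dr\wedge\xi(r,x)+(\text{terms without }dr).
\]
Let $\tau$ be a test form of degree $2n-1$ on $B$. Its product with the
terms without $dr$ vanishes, because $\dim_\R B=2n$. Therefore
$\langle R(\Gamma),\tau\rangle=\int_{\gamma\times B}dr\wedge\xi\wedge\tau$,
and by Fubini's theorem $R(\Gamma)$ is the smooth form
\[
R(\Gamma)(x)=\int_\gamma\xi(r,x)\,dr .
\]
The integral of the velocity of a path in the torus $F_x$ is equal, modulo
$\Lambda_x$, to its end point minus its starting point. Applying this to
each component of $\gamma$, we obtain \eqref{aj}.
\end{proof}

\subsection{Making a cycle holomorphic near a fiber}

\begin{lemma}\label{move}
Let $Z$ be a $2n$-cycle, and $x\in X$ any point. Then there exist a
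$(2n+1)$-chain $\Gamma$ and a ball $U\ni x$ such that the part of
$Z+\partial\Gamma$ over $U$ is a (triangulated) holomorphic
multisection $W$.
\end{lemma}

\begin{proof}
Give $F_x$ the reduced structure, and let $\Sigma$ be its singular locus.
Since $\dim_\R\Sigma\leqslant2n-2$, duality gives
$H_j(M,M\setminus\Sigma;\Z)=H^{4n-j}(\Sigma,\Z)=0$ for $j\leqslant2n+1$.
The exact sequence of a triple and the Thom isomorphism for the normal
bundle now give
\[
H_{2n}(M,M\setminus F_x;\Z)=H_{2n}(M\setminus\Sigma,M\setminus F_x;\Z)
=H_0(F_x\setminus\Sigma,\Z).
\]
So this group is generated by small discs $D_k$ transversal to
$F_x\setminus\Sigma$, one for each irreducible component of $F_x$. Choose
the $D_k$ to be disjoint holomorphically embedded closed balls of complex
dimension $n$, meeting $F_x$ only at their centers. Triangulate them, with
the complex orientation. Expressing the class of $Z$ through these
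generators, we obtain
\[
Z+\partial\Gamma=\sum e_kD_k+Z',
\]
where $e_k\in\Z$ and $Z'$ is a chain in $M\setminus F_x$. Take a ball
$U\ni x$ which misses the compact sets $\pi(Z')$ and $\pi(\partial D_k)$,
and put $W:=\sum e_k(D_k\cap M_U)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Constructing the meromorphic section}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We can now prove Theorem \ref{main}, in the following more precise form.

\begin{theorem}\label{precise}
Let $\pi:M\to X=\C P^n$ be a Lagrangian fibration, and $t\in\C$. Then
$\pi:(M,I_t)\to X$ has a meromorphic section if and only if there exists
$A\in H_{2n}(M,\Z)$ such that
\begin{equation}\label{period}
A\cdot[F]=1\qquad\text{and}\qquad
t=-\int_A\Omega\wedge\pi^*\omega^{n-1}.
\end{equation}
\end{theorem}

\begin{proof}
{\bf Step 1:} Assume \eqref{period}, and represent $A$ by a cycle $Z$. The
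current $R(Z)^{1,1}+t\omega$ is $\dbar$-closed by Claim \ref{type}, and
its value on $\omega^{n-1}$ is zero by \eqref{period}. Since
$H^{1,1}(X)=\C\cdot[\omega]$, its Dolbeault class vanishes. Fix a
$(1,0)$-current $\beta$ on $X$ such that
\[
\dbar\beta=R(Z)^{1,1}+t\omega .
\]

\step2
Given $x\in X$, choose $\Gamma$, $U$ and $W$ as in Lemma \ref{move}. The
degree of $W$ is $A\cdot[F]=1$. For a test form $\tau$ of type $(n-1,n-1)$
on $U$, the form $\Omega\wedge\pi^*\tau$ has type $(n+1,n-1)$, so it
vanishes on $|W|$. Thus $R(Z+\partial\Gamma)^{1,1}=0$ on $U$. By Claim
\ref{type}, the $(1,0)$-current $\xi:=(\beta+R(\Gamma))|_U$ satisfies
\[
\dbar\xi=R(Z+\partial\Gamma)^{1,1}+t\omega=t\omega .
\]
This equation has a smooth solution on the ball $U$, and $\xi$ differs
from it by a holomorphic form. Hence $\xi$ is smooth. By Corollary
\ref{mero} and Lemma \ref{flow},
\[
S_U:=T_\xi^{-1}\Big(\overline{s_W(U')}\Big)
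\]
is an analytic subset of $(M_U,I_t)$. It is the closure of the image of
the $I_t$-holomorphic section $s_W-\xi$, defined over $U'$.

\step3
The points of $U'$ which are regular for $Z$, $\Gamma$ and the
triangulation of $W$ form a dense open subset of $U$. On this subset,
Lemma \ref{abel} shows that $\beta=\xi-R(\Gamma)$ is smooth, and that
\[
s_W-\xi=s_Z+R(\Gamma)-\xi=s_Z-\beta .
\]
The right-hand side does not depend on $\Gamma$, $U$ or $W$. So, for two
choices of these data, the sections $s_{W_1}-\xi_1$ and $s_{W_2}-\xi_2$
agree on a dense subset of $U_1'\cap U_2'$. Each of them is continuous on
its domain, so $S_{U_1}$ and $S_{U_2}$ coincide over $U_1\cap U_2$. Hence
the sets $S_U$ glue to an analytic subset $S\subset(M,I_t)$. Locally on
$X$, it is the closure of a holomorphic section defined outside a nowhere
dense analytic subset. Therefore $S$ is a meromorphic section.

\step4
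Conversely, let $S\subset(M,I_t)$ be a meromorphic section, and put
$A:=[S]$. Then $A\cdot[F]=1$. The form $\Omega_t\wedge\pi^*\omega^{n-1}$
has type $(n+1,n-1)$ for $I_t$, which gives
\[
0=\int_S\Omega_t\wedge\pi^*\omega^{n-1}
=\int_A\Omega\wedge\pi^*\omega^{n-1}+t.\qedhere
\]
\end{proof}

\begin{remark}
The maps $T_\xi$ present $(M,I_t)$ as the union of the pieces $(M_U,I)$,
reglued by the translations which match the local sections $s_W$. This is
the recipe by which the twist of \cite{K} is defined. Lemma \ref{abel}
explains why the result is a degenerate twistor deformation: the regluing
maps are the flows of the holomorphic 1-forms
$\xi_1-\xi_2=R(\Gamma_1)-R(\Gamma_2)$, and these forms are themselves a
cocycle, with class in $H^1(X,\Omega^1_X)$.
\end{remark}

\end{document}
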